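\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\kbar}{\overline{k}}
\newcommand{\del}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bw}{\mathbf w}
\newcommand{\ind}{\on{ind}}
\newcommand{\End}{\on{End}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\tr}{\on{tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The Weyl Algebra in Positive Characteristic]{Calogero-Moser Spaces and the Weyl Algebra in Positive Characteristic}
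\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

We classify the algebras that are Morita equivalent to the first Weyl
algebra $A$ over an arbitrary infinite field $k$. The answer is well
known for $k=\C$. In positive characteristic, where $A$ is an Azumaya
algebra on the plane, the problem has to our knowledge been open since
Stafford's work of 1987. We identify the classes of projective ideals
of $A$ with the simple solutions of the Calogero-Moser (CM) matrix
equation. We then prove that the automorphisms of $A$ act transitively
on the solutions of each size, and in fact $r$-transitively for every
$r$. It follows that the Morita class of $A$ contains exactly one
domain for each integer $n\geq 0$, and that its other members are the
matrix algebras over $A$.

\subsection{A Short History of the Classification Problem}

The automorphisms of $A$ were determined by Dixmier \cite{Di} in
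characteristic zero and by Makar-Limanov \cite{ML} in positive
characteristic. Stafford \cite{St} proved, over any infinite field,
that every $k$-linear Morita self-equivalence of $A$ comes from an
automorphism. This reduces the classification of domains Morita
equivalent to $A$ to the following problem: find the orbits of
$\Aut_k(A)$ on the isomorphism classes of projective one-sided ideals.

Over $\C$ the solution came from two directions. Cannings and Holland
\cite{CH} described the ideals through their action on polynomials.
Their parameter space is Wilson's ad\`elic Grassmannian, which Wilson
\cite{Wi} decomposed into the completed phase spaces $\cC_n$ of the
rational CM systems. Berest and Wilson \cite{BW1} proved that these
spaces are the orbits; for the resulting classification of domains see
also Kouakou \cite{Ko}. Berest, Eshmatov and Eshmatov \cite{BEE} showed
that the action on $\cC_n$ is doubly transitive, and Kuyumzhiyan
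\cite{Ku} proved their conjecture that it is infinitely transitive.

The parametrization of ideals by matrices has several other proofs. Le
Bruyn \cite{LB} and Berest and Wilson \cite{BW2} used sheaves on a
noncommutative projective plane, and Berest and Chalykh \cite{BC} used
modules over the free algebra. Moduli of sheaves on noncommutative
surfaces have been constructed in much greater generality by Nevins and
Stafford \cite{NS} and by Rains \cite{Ra}. The CM spaces in
characteristic $p>n$ appear in the work of Bezrukavnikov, Finkelberg
and Ginzburg \cite{BFG}. We know of no determination of the orbits in
positive characteristic.

Several things change in characteristic $p$. The algebra $A$ no longer
acts faithfully on polynomials, and it has ideals that are not
projective. The proof of transitivity over $\C$ rests on a lemma of
Shiota, obtained from the KP hierarchy (see \cite{Wi}), which says that
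the CM flows can always pull colliding particles apart. For $n\geq p$
this is false as it stands (Remark \ref{rem:fail}). Finally, if $k$ is
not algebraically closed, one has to connect $k$-points using only
automorphisms defined over $k$.

\subsection{Ideals and Calogero-Moser Quadruples}

A {\em CM quadruple} of size $n$ consists of two $n\times n$ matrices
$X,Y$, a column $v$ and a row $w$ such that
\[
XY-YX+1=vw .
\]
It is {\em stable} if $v$ generates $k^n$ under $X$ and $Y$, and {\em
simple} if in addition $w$ generates the dual space. We write
$\cC_n(k)$ for the set of isomorphism classes of simple quadruples. Let
$\Gamma$ be the group generated by the substitutions $x\mapsto x+q(y)$
and $y\mapsto y+q(x)$, where $q$ is a polynomial over $k$. It acts both
on $A$ and on quadruples.

\begin{thm}[Theorem \ref{thm:ideals}]\label{intro:ideals}
Over any field there is a $\Gamma$-equivariant bijection between
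isomorphism classes of nonzero left ideals of $A$ and isomorphism
classes of stable CM quadruples. The projective ideals correspond to
the simple quadruples.
\end{thm}

The bijection itself is what the work cited above leads one to expect.
We give a short direct proof because we need the equivariance and the
criterion for projectivity in every characteristic.

\subsection{Orbits and the Morita Class}

Our main result determines the orbits.

\begin{thm}[Theorem \ref{thm:trans}]\label{intro:trans}
If $k$ has at least $2n^2$ elements, then $\Gamma$ acts transitively on
$\cC_n(k)$. If $k$ is infinite, the action is $r$-transitive for every
$r$.
\end{thm}

For each $n\geq0$ choose a monic separable polynomial $F\in k[x]$ of
degree $n$. Let $M_F\subset A$ be the left ideal of operators that kill
$F$, and put $D_n=\End_A(M_F)^{\on{op}}$.

\begin{thm}[Theorem \ref{thm:morita}]
Let $k$ be an infinite field of any characteristic. Every $k$-algebra
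Morita equivalent to $A$ is isomorphic to exactly one of the algebras
\[
D_0\cong A,\ D_1,\ D_2,\ \dots,\qquad
\on{Mat}_2(A),\ \on{Mat}_3(A),\ \dots
\]
\end{thm}

Over a finite field we obtain the same classification of domains in the
range $2n^2\leq |k|$.

\subsection{Discrete Flows}

The proof of transitivity has two steps, and both use the discrete
flows $X\mapsto X+(a-Y)\inv$. In KP theory these are the Miwa shifts
\cite{Mi}.

In Section \ref{sec:separation} we use the fact that such a shift
changes $X$, up to conjugation, by a matrix of rank one. We show that a
multiple eigenvalue of $X$ which no shift can split forces the
quadruple to be non-simple. Thus Shiota's lemma holds precisely for the
simple quadruples.

After this step an orbit is represented by a separable polynomial, the
characteristic polynomial of $X$. In Section \ref{sec:trans} we prove
that any factor $G$ of this polynomial may be replaced by $G+sG'$
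without changing the orbit, provided the result is still separable.
This lets us create roots in $k$ one at a time and then move them
freely, so that no extension of $k$ is needed.

\subsection{Further Directions}

We do not settle the case of a finite field with fewer than $2n^2$
elements. There our results show only that the finitely many domains
with invariant $n$ become isomorphic over every extension with at least
$2n^2$ elements. We know of no example in which $\Gamma$ fails to be
transitive on $\cC_n(k)$.

\subsection{Contents}

Section \ref{sec:background} fixes notation and collects basic facts on
$A$ and on quadruples. In Section \ref{sec:morita} we state the two
main technical theorems and deduce the classification from them. The
theorem on ideals is proved in Section \ref{sec:ideals}, and the theorem
on orbits in Sections \ref{sec:separation} and \ref{sec:trans}. An
appendix, Section \ref{sec:appendix}, treats projective modules of
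higher rank.

\section{Background Material}\label{sec:background}

Throughout, $k$ is a field of characteristic $p\geq0$ with algebraic
closure $\kbar$. Modules are left modules. Algebra isomorphisms and
Morita equivalences are $k$-linear. A polynomial is {\em separable} if
it has no multiple root in $\kbar$.

\subsection{The Weyl Algebra}\label{sec:weyl}

Let $R=k\langle x,y\rangle$ be the free algebra, and set
\[
\theta=xy-yx+1,\qquad A=R/(\theta).
\]
The algebra $A$ is a noetherian domain with basis $x^iy^j$. It acts on
$k[x]$, with $y$ acting as $\del=d/dx$. The nonzero elements of $k[x]$
form a left and right Ore set in $A$. The localization $B=k(x)[y]$ is a
principal left ideal domain whose group of units is $k(x)^\times$.

If $p=0$, then $A$ is simple and hereditary. If $p>0$, then $A$ is an
Azumaya algebra of rank $p^2$ over its center $Z=k[x^p,y^p]$ \cite{Re}.
In that case a finitely generated $A$-module is projective if and only
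if it is projective over $Z$. Since $Z$ is regular of dimension two,
this is the same as being reflexive over $Z$. In either case every
nonzero finitely generated projective $A$-module is a generator.

Let $\Gamma\subset\Aut_k(R)$ be the group generated by
\[
\Phi_q:(x,y)\mapsto(x+q(y),\,y),\qquad
\Psi_q:(x,y)\mapsto(x,\,y+q(x)),
\]
where $q$ runs over the polynomials in one variable over $k$. These
automorphisms fix $\theta$, so $\Gamma$ acts on $A$. For a module $M$
and an automorphism $\sigma$, we write $\sigma^*M$ for $M$ with $r$
acting as $\sigma(r)$. We will use the following known results.

\begin{thm}\label{thm:known}\mbox{}
\begin{enumerate}
\item {\rm(\cite{Di,ML})} If $k$ is algebraically closed, the map
$\Gamma\to\Aut_k(A)$ is surjective.
\item {\rm(\cite{St})} If $k$ is infinite, the canonical map from
$\Aut_k(A)$ to the group $\Pic_k(A)$ of invertible $k$-central
$A$-bimodules is an isomorphism.
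\end{enumerate}
\end{thm}

\subsection{Calogero-Moser Quadruples}

\begin{defn}
A {\em quadruple} $z=(X,Y,v,w)$ of size $n$ consists of endomorphisms
$X,Y$ of an $n$-dimensional $k$-vector space $V$, a vector $v\in V$ and
a covector $w\in V^*$ such that
\begin{equation}\label{eq:cm}
XY-YX+1=vw .
\end{equation}
We view $V$ as an $R$-module. The quadruple is {\em stable} if $Rv=V$,
{\em costable} if $\ker w$ contains no nonzero $R$-submodule, and {\em
simple} if it is both. An isomorphism of quadruples is a linear
isomorphism respecting all four entries. We write
$\chi_z(x)=\det(x-X)$.
\end{defn}

Stability and costability are unaffected by extension of $k$. They are
interchanged by passing to the {\em dual} quadruple
$z^\vee=(X^T,-Y^T,w^T,v^T)$ on $V^*$. If either one fails, then a
nonzero quotient or submodule of $V$ is a finite-dimensional
$A$-module. Taking traces shows that this is impossible if $p=0$ or
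$n<p$.

Since $\Gamma$ fixes $\theta$, twisting the $R$-module $V$ by
$\sigma\in\Gamma$ gives a quadruple $\sigma^*z$ with the same $v$ and
$w$. This preserves stability and costability. The generators act by
the {\em flows}
\[
\Phi_q^*z=(X+q(Y),Y,v,w),\qquad \Psi_q^*z=(X,Y+q(X),v,w).
\]
We write $z\sim z'$ if $z'\cong\sigma^*z$ for some $\sigma\in\Gamma$.
We also attach to $z$ the linear functional
$\lambda_z(r)=w\,r(X,Y)\,v$ on $R$.

\begin{lemma}\label{lem:moments}
A simple quadruple is determined up to isomorphism by the numbers
$wY^jX^iv$, $i,j\geq0$.
\end{lemma}

\begin{proof}
For words $r_1,r_2$, Equation \eqref{eq:cm} gives
\[
\lambda_z(r_1xyr_2)=\lambda_z(r_1yxr_2)-\lambda_z(r_1r_2)
+\lambda_z(r_1)\lambda_z(r_2).
\]
By induction on the length of words, the given numbers determine
$\lambda_z$. For simple $z$, the map $r\mapsto rv$ identifies $V$ with
$R/\{r:\lambda_z(Rr)=0\}$. It identifies $v$ with $1$ and $w$ with
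$\lambda_z$.
\end{proof}

\begin{lemma}\label{lem:separable}\mbox{}
\begin{enumerate}
\item The polynomial $\chi_z$ is separable if and only if $k[X]v=V$ and
$w\,k[X]=V^*$. In that case $z$ is simple.
\item If $\chi_z=\chi_{z'}$ is separable, then $z\sim z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:cm} by $X^i$ and taking traces gives
$wX^iv=\tr X^i$. Hence the matrix $(\tr X^{i+j})_{0\leq i,j<n}$ is the
product of the matrix with rows $wX^i$ and the matrix with columns
$X^jv$. Its determinant is the discriminant of $\chi_z$, which proves
(1).

For (2), identify both vector spaces with $k[x]/(\chi_z)$ so that
$v=v'=1$ and $X=X'$ is multiplication by $x$. The trace formula gives
$w=w'$. Then $Y'-Y$ commutes with $X$, so it is a polynomial in $X$.
\end{proof}

\section{The Morita Class of the Weyl Algebra}\label{sec:morita}

\subsection{The Index of an Ideal}\label{sec:index}

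Let $L$ be a free $B$-module of rank one with generator $e$. Filter it
by
\[
L_j=\bigoplus_{0\leq i\leq j}k(x)\,y^ie,\qquad L_{-1}=0 .
\]
Any other generator has the form $he$ with $h\in k(x)^\times$, so the
filtration does not depend on $e$. For a $k[x]$-submodule $N\subset L$
and $j\geq0$, define the module of leading coefficients
\[
I_j(N)=\{g\in k(x): gy^je\in N+L_{j-1}\}.
\]
Replacing $e$ by $he$ multiplies every $I_j(N)$ by $h\inv$. If $N$ is an
$A$-submodule, then $I_j(N)\subset I_{j+1}(N)$. We call an
$A$-submodule $N$ {\em normalized} if $I_j(N)=k[x]$ for $j\gg0$.

Now let $M\subset A$ be a nonzero left ideal. Then
$L=k(x)\otimes_{k[x]}M$ is a nonzero left ideal of $B$, so it is free of
rank one. Each $I_j(M)$ is nonzero and is contained in $c\inv k[x]$,
where $c$ is the leading coefficient of the operator $e\in B$. The chain
$I_j(M)$ therefore stabilizes at a principal fractional ideal. Hence we
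may choose $e$ so that $M$ is normalized, and this choice is unique up
to $k^\times$.

\begin{defn}
With this choice of $e$, the {\em index} of $M$ is
\[
\ind M=\sum_{j\geq0}\dim_k k[x]/I_j(M).
\]
\end{defn}

The index depends only on the isomorphism class of the $A$-module $M$.
Over $\C$ it is the local second Chern class of \cite{BN}. Annihilators
of functions give convenient examples; for their indices over $\C$ see
\cite{BG}.

\begin{lemma}\label{lem:MF}
Let $F\in k[x]$ be monic and separable of degree $n$, and let
$M_F=\{a\in A: a\cdot F=0\}$. Then $M_F\oplus A\cong A^2$ and
$\ind M_F=n$.
\end{lemma}

\begin{proof}
Since $F$ and $F'$ are coprime, $A\cdot F=k[x]$. Thus
$A/M_F\cong k[x]\cong A/Ay$, and the first claim follows from Schanuel's
lemma.

The localization of $M_F$ is the annihilator of $F$ in $B$, which is
generated by $e=y-F'/F$. For this generator all $I_j(M_F)$ lie in
$k[x]$, and $I_0(M_F)=Fk[x]$. There are polynomials $\alpha,\beta$ with
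$F''+\alpha F'+\beta F=0$. Then $y^2+\alpha y+\beta\in M_F$, so
$I_j(M_F)=k[x]$ for all $j\geq1$.
\end{proof}

\subsection{Ideals and Their Orbits}

We now state our two technical theorems. The first is proved in Section
\ref{sec:ideals}.

\begin{thm}\label{thm:ideals}
For any field $k$ there is a bijection $M\mapsto z(M)$ from the
isomorphism classes of nonzero left ideals of $A$ of index $n$ to the
isomorphism classes of stable quadruples of size $n$. It has the
following properties.
\begin{enumerate}
\item It commutes with the action of $\Gamma$ and with extension of $k$.
\item The ideal $M$ is projective if and only if $z(M)$ is simple.
\end{enumerate}
\end{thm}

The proof of the second is completed in Section \ref{sec:trans}.

\begin{thm}\label{thm:trans}\mbox{}
\begin{enumerate}
\item If $|k|\geq2n^2$, then $\Gamma$ acts transitively on $\cC_n(k)$.
\item Suppose $k$ is infinite. Let $z_1,\dots,z_r$ be distinct points of
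$\coprod_n\cC_n(k)$, and let $z_1',\dots,z_r'$ be distinct points such
that $z_i'$ has the same size as $z_i$. Then there is $\sigma\in\Gamma$
with $\sigma^*z_i=z_i'$ for all $i$.
\end{enumerate}
\end{thm}

\subsection{Classification of Morita Equivalent Algebras}

The algebras Morita equivalent to $A$ are the algebras
$D(P)=\End_A(P)^{\on{op}}$, where $P$ is a nonzero finitely generated
projective module. If $P$ has rank one, it is isomorphic to a left
ideal, and $D(P)$ embeds in the skew field of fractions of $A$. If $P$
has larger rank, choose a nonzero homomorphism $f:P\to A$ and a nonzero
$m\in\ker f$. Then $u\mapsto f(u)m$ is a nonzero endomorphism of square
zero. So $D(P)$ is a domain exactly when $P$ has rank one.

\begin{thm}\label{thm:morita}
Let $P$ and $P'$ be nonzero projective left ideals of $A$.
\begin{enumerate}
\item If $D(P)\cong D(P')$, then $\ind P=\ind P'$.
\item If $\ind P=\ind P'=n$ and $|k|\geq2n^2$, then $D(P)\cong D(P')$.
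\item If $k$ is infinite, every algebra Morita equivalent to $A$ is
isomorphic to exactly one of the algebras $D_n$, $n\geq0$, and
$\on{Mat}_r(A)$, $r\geq2$. Here $D_n=D(M_F)$ for any monic separable
$F$ of degree $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The formation of $D(P)$ commutes with extension of $k$, and by
Theorem \ref{thm:ideals} such an extension does not change the index. So
we may assume $k=\kbar$. Identify $D(P)$ and $D(P')$ with one algebra
$D$. Then $U=P'\otimes_D\Hom_A(P,A)$ is an invertible $A$-bimodule, and
$P'\cong U\otimes_AP$. By Theorem \ref{thm:known}, $P'\cong\sigma^*P$
for some $\sigma\in\Gamma$. Since $\Gamma$ preserves the size of a
quadruple, the indices agree.

(2) By Theorems \ref{thm:ideals} and \ref{thm:trans} we have
$P'\cong\sigma^*P$ for some $\sigma\in\Gamma$. The modules $P$ and
$\sigma^*P$ have the same endomorphisms.

(3) Parts (1) and (2), together with Lemma \ref{lem:MF}, classify the
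domains. A projective module of rank $r\geq2$ is free by Proposition
\ref{prop:free}, so it gives $\on{Mat}_r(A)$. The integer $r$ is the
Goldie rank of this algebra.
\end{proof}

\begin{corollary}
Let $k$ be infinite and $n\geq1$. Then $\Aut_k(D_n)$ is a maximal
subgroup of $\Pic_k(D_n)\cong\Aut_k(A)$.
\end{corollary}

\begin{proof}
An automorphism of the module $M_F$ extends to its localization and
multiplies the normalized generator by a scalar. So the units of $D_n$
are scalars, and $\Aut_k(D_n)$ embeds in $\Pic_k(D_n)$. Its image
consists of the bimodules that are free of rank one on the left. Under
$\Pic_k(D_n)\cong\Pic_k(A)\cong\Aut_k(A)$, this image is the stabilizer
of the class of $M_F$. The group $\Aut_k(A)$ preserves the set of
projective ideal classes of index $n$, by Theorem \ref{thm:morita}(1).
It acts doubly transitively on this infinite set, by Theorem
\ref{thm:trans}(2). The stabilizer of a point is therefore maximal.
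\end{proof}

\section{Classification Theorem for Ideals}\label{sec:ideals}

In this section we prove Theorem \ref{thm:ideals}. Following Berest and
Chalykh \cite{BC}, we embed an ideal $M$ with finite codimension in a
cyclic $R$-module $K$ on which $\theta$ acts with rank at most one. Our
$K$ is an elementary form of the quotient of the microlocalization of
$M$ by its part of negative order, which Ben-Zvi and Nevins \cite{BN}
use over $\C$ to locate the CM particles. We keep the notation $L$, $e$,
$L_j$, $I_j$ of Section \ref{sec:index}.

\subsection{Lattices}

\begin{defn}
A {\em lattice} is a $k[x]$-submodule $K\subset L$ such that
\[
I_j(K)=k[x]\quad\text{for all }j\geq0,\qquad\text{and}\qquad
yK\subset K+L_0 .
\]
\end{defn}

\begin{prop}\label{prop:lattice}
Every normalized $A$-submodule $M\subset L$ is contained in exactly one
lattice.
\end{prop}

\begin{proof}
Choose $N\geq0$ such that $I_j(M)=k[x]$ for $j>N$. Put $K^{(N)}=M+L_N$,
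and for $j=N,\dots,0$ define
\begin{equation}\label{eq:recursion}
K^{(j-1)}=\{l\in K^{(j)}: yl\in K^{(j)}\}.
\end{equation}
We claim that each $K^{(j)}$ is a $k[x]$-submodule satisfying
\begin{enumerate}
\item[(a)] $M+L_j\subset K^{(j)}$;
\item[(b)] $I_i(K^{(j)})=k[x]$ for $i>j$;
\item[(c)] $yK^{(j)}\subset K^{(j)}+L_{j+1}$.
\end{enumerate}
This is clear for $j=N$. Suppose it holds for some $j\geq0$.
Multiplication by $y$ induces a map
\[
\delta:K^{(j)}\longrightarrow (K^{(j)}+L_{j+1})/K^{(j)}\cong k(x)/k[x]
\]
with kernel $K^{(j-1)}$. It is $k[x]$-linear because $y(gl)=g\,yl+g'l$.
It kills $L_{j-1}$ and sends $gy^je$ to the class of $g$. In particular
its restriction to $L_j$ is surjective, and so
\[
K^{(j)}=K^{(j-1)}+L_j,\qquad K^{(j-1)}\cap L_j=k[x]\,y^je+L_{j-1}.
\]
These equalities and the inclusion $yM\subset M$ give (a), (b) and (c)
for $j-1$. Thus $K^{(-1)}$ is a lattice containing $M$.

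Now let $K$ be any lattice containing $M$. Comparing leading
coefficients in degrees above $N$ gives $K+L_N=M+L_N$. For $j\geq0$,
write an element of $K+L_j$ as $l=l_1+gy^je+l_2$ with $l_1\in K$ and
$l_2\in L_{j-1}$. Then $yl\equiv gy^{j+1}e$ modulo $K+L_j$. Hence
\[
yl\in K+L_j\iff g\in k[x]\iff l\in K+L_{j-1}.
\]
So the modules $K+L_j$ obey the recursion \eqref{eq:recursion}, and
$K=K^{(-1)}$.
\end{proof}

Every lattice $K$ is naturally an $R$-module. Let $k(x)_-$ be the space
of rational functions vanishing at infinity. Since $K\cap L_0=k[x]e$, we
have $K+L_0=K\oplus k(x)_-e$. For $l\in K$ we may therefore write
\[
yl=\bY l-\varphi(l)\,e,\qquad \bY l\in K,\quad \varphi(l)\in k(x)_- .
\]
Let $\bw(l)$ be the coefficient of $x\inv$ in the expansion of
$\varphi(l)$ at infinity. Decomposing both sides of $y(xl)=x\,yl+l$ gives
\begin{equation}\label{eq:KR}
\bY(xl)=x\bY l+l-\bw(l)\,e,\qquad \varphi(xl)=x\varphi(l)-\bw(l).
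\end{equation}
We let $R$ act on $K$ through the operators $x$ and $\bY$. The first
formula says that $\theta l=\bw(l)e$.

\begin{lemma}\label{lem:K}
Let $K$ be a lattice.
\begin{enumerate}
\item A subspace of $K$ is an $A$-submodule of $L$ if and only if it is
an $R$-submodule of $K$ killed by $\bw$. On such a subspace $y=\bY$.
\item The map $r\mapsto re$ identifies $K$ with $R/J$, where $J$ is the
left ideal generated by the elements $\theta r-\bw(re)$, $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second formula in \eqref{eq:KR} gives
$\varphi(l)=\sum_{i\geq0}\bw(x^il)\,x^{-i-1}$. So a $k[x]$-submodule of
$K$ is killed by $\bw$ if and only if it is killed by $\varphi$. Since
$\varphi(l)=0$ exactly when $yl\in K$, this proves (1).

The ideal $J$ kills $e$. For words $r_1,r_2$ we have
$r_1\theta r_2\equiv\bw(r_2e)\,r_1$ modulo $J$. Hence, modulo $J$,
exchanging two adjacent letters changes a word by a combination of
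shorter words. It follows that the monomials $x^iy^j$ span $R/J$. Their
images $x^i\bY^je$ form a basis of $K$, because
$\bY^je\equiv y^je$ modulo $L_{j-1}$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:ideals}}

\subsubsection{From Ideals to Quadruples}

Let $M$ be a nonzero left ideal, normalized in its localization $L$, and
let $K$ be the lattice containing it. The filtration $L_j$ shows that
$V=K/M$ has dimension $\ind M$. By Lemma \ref{lem:K}, the data
$(x,\bY,e,\bw)$ descend to a stable quadruple $z=z(M)$ on $V$. An
isomorphism of ideals extends to their localizations, and rescaling $e$
by a constant gives an isomorphic quadruple. So the class of $z$ depends
only on the class of $M$.

We have $\bw(re)=\lambda_z(r)$. Lemma \ref{lem:K} therefore recovers $M$
from $z$:
\begin{equation}\label{eq:recover}
M\cong\ker\big(R/J_z\to V,\ \ r\mapsto rv\big),\qquad
J_z=\sum_{r\in R}R\,\big(\theta r-\lambda_z(r)\big).
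\end{equation}
In particular the map $M\mapsto z(M)$ is injective on isomorphism
classes.

\subsubsection{From Quadruples to Ideals}

Let $z=(X,Y,v,w)$ be a stable quadruple, and put
$\varphi_j=w(x-X)\inv Y^jv\in k(x)_-$. In $L=B$, with $e=1$, define
\[
e_0=e,\qquad e_{j+1}=ye_j+\varphi_je,\qquad K=\bigoplus_{j\geq0}k[x]e_j .
\]
For $g\in k[x]$ we have $y(ge_j)=ge_{j+1}+g'e_j-g\varphi_je$. Thus $K$ is
a lattice and $\bY e_j=e_{j+1}$. Moreover $\bw(ge_j)$ is the coefficient
of $x\inv$ in $g\varphi_j$, which equals $w\,g(X)Y^jv$.

Define a $k[x]$-linear map $\pi:K\to V$ by $\pi(e_j)=Y^jv$. We have just
seen that $\bw=w\pi$. The identity $\pi\bY l=Y\pi l$ holds for $l=e_j$.
If it holds for $l$, then it holds for $xl$, since \eqref{eq:KR} and
\eqref{eq:cm} give
\[
\pi\bY(xl)=(XY+1-vw)\,\pi l=YX\pi l .
\]
So $\pi$ is $R$-linear. It is surjective because $z$ is stable.

By Lemma \ref{lem:K}(1), $M=\ker\pi$ is an $A$-submodule of $B$. It has
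finite codimension in $K$, so it is normalized and its localization is
$L$. It is finitely generated, because its associated graded module
$\bigoplus_jI_j(M)y^j$ is an ideal of the commutative polynomial ring
$k[x,y]$. Right multiplication by a common denominator of a finite set
of generators carries $M$ isomorphically onto a left ideal of $A$. By
the uniqueness in Proposition \ref{prop:lattice}, $z(M)\cong z$. This
establishes the bijection.

\subsubsection{Equivariance}

Formula \eqref{eq:recover} commutes with extension of $k$. For
$\sigma\in\Gamma$ we have $\lambda_{\sigma^*z}=\lambda_z\circ\sigma$ and
$\sigma(\theta)=\theta$, so $\sigma(J_{\sigma^*z})=J_z$. Hence $\sigma$
induces an isomorphism of $R$-modules
$R/J_{\sigma^*z}\to\sigma^*(R/J_z)$ that is compatible with the maps to
$\sigma^*V$. Taking kernels proves part (1) of the theorem.

\subsubsection{Projectivity}

If $p=0$, all ideals are projective and all quadruples are simple. So
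let $p>0$.

Suppose $z(M)$ is not costable. By Lemma \ref{lem:K}(1) there is an
$A$-submodule $M'\subset L$ with $M\subsetneq M'\subset K$. It is
torsion-free over $Z$, and $M'/M$ is finite-dimensional. So $M$ and $M'$
have the same double dual over $Z$. Thus $M$ is not reflexive over $Z$,
and hence is not projective.

Conversely, suppose $M$ is not projective, and let $M'$ be its double
dual over $Z$. This is an $A$-module properly containing $M$, and $M'/M$
is finite-dimensional. It is torsion-free over $k[x]$, since $g^p\in Z$
for all $g\in k[x]$. Thus $M'$ embeds in $k(x)\otimes_{k[x]}M'=L$ as a
normalized submodule. The lattice containing $M'$ also contains $M$, so
it equals $K$. By Lemma \ref{lem:K}(1), $M'/M$ is a nonzero
$R$-submodule of $V$ killed by $w$. Hence $z(M)$ is not costable. This
proves part (2). \hfill\qedsymbol

\section{Separation of Particles}\label{sec:separation}

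The goal of this section is the following version of Shiota's lemma,
valid in all characteristics.

\begin{thm}\label{thm:shiota}
Let $z$ be a simple quadruple of size $n$, and suppose $|k|\geq2n^2$.
Then there is a polynomial $q$ over $k$ such that $X+q(Y)$ has $n$
distinct eigenvalues in $\kbar$.
\end{thm}

\subsection{The Generic Miwa Shift}

Let $a$ be an indeterminate, and put
\[
X_a=X+(a-Y)\inv,\qquad \chi=\chi_z,\qquad \chi_a(x)=\det(x-X_a).
\]
Equation \eqref{eq:cm} gives $(a-Y)X+1=X(a-Y)+vw$, and therefore
\begin{equation}\label{eq:rankone}
(a-Y)X_a(a-Y)\inv=X+vw(a-Y)\inv .
\end{equation}
Taking characteristic polynomials, we obtain
\begin{equation}\label{eq:baker}
\chi_a(x)=\chi(x)\big(1-w(a-Y)\inv(x-X)\inv v\big).
\end{equation}
Over $\C$, and up to conventions, the second factor is Wilson's reduced
Baker function \cite{Wi}. We write $d(f)$ for the number of distinct
roots of a polynomial $f$ in an algebraic closure of its field of
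coefficients.

\begin{prop}\label{prop:generic}
If $z$ is simple and $k[X]v\neq V$, then $d(\chi_a)>d(\chi)$.
\end{prop}

\begin{proof}
We may assume $k=\kbar$. The annihilator of $k[X]v$ in $V^*$ is nonzero
and $X$-invariant. So there are $x_0\in k$ and a covector $\ell\neq0$
with $\ell X=x_0\ell$ and $\ell v=0$. This covector is also an
eigenvector of the right side of \eqref{eq:rankone}, with the same
eigenvalue. Hence $\chi_a(x_0)=0$.

Extend the place $a=\infty$ of $k(a)$ to an algebraic closure. The
polynomial $\chi_a$ is monic, has integral coefficients at this place,
and reduces to $\chi$. So its roots, listed with multiplicity, reduce to
those of $\chi$. In particular $d(\chi_a)\geq d(\chi)$.

Suppose that equality holds. Then $x_0$ is the only root of $\chi_a$
that reduces to $x_0$, so it has the same multiplicity in $\chi_a$ as in
$\chi$. By \eqref{eq:baker}, the function $w(a-Y)\inv(x-X)\inv v$ has no
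pole at $x=x_0$. Write $V=V_0\oplus V_1$, where $V_0\neq0$ is the
generalized eigenspace of $X$ for $x_0$ and $V_1$ is the sum of the
others, and write $v=v_0+v_1$ accordingly. The polar part of our
function at $x_0$ is $w(a-Y)\inv(x-X)\inv v_0$. Since it vanishes,
\[
wY^jX^iv_0=0\qquad\text{for all }i,j\geq0 .
\]

Let $N\subset\ker w$ be the span of the vectors $Y^jX^iv_0$. It is
$Y$-invariant. For $u\in N$, Equation \eqref{eq:cm} reads $XYu=YXu-u$,
so induction on $j$ shows that $N$ is also $X$-invariant. Costability
now gives $N=0$, that is, $v_0=0$.

Finally, let $Y_{01}:V_1\to V_0$ be the corresponding block of $Y$. Since
$v_0=0$, Equation \eqref{eq:cm} gives $XY_{01}=Y_{01}X$. The spectra of
$X$ on $V_0$ and $V_1$ are disjoint, so $Y_{01}=0$. Thus $V_1$ is a
proper $R$-submodule containing $v$, which contradicts stability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shiota}}

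We first bound the number of bad values of $a$.

\begin{lemma}\label{lem:specialize}
For all but at most $2n^2-n$ elements $a_0\in\kbar$, the matrix $a_0-Y$
is invertible and $d(\chi_{a_0})=d(\chi_a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:baker}, $\det(a-Y)\chi_a(x)$ is a polynomial of degree at
most $n$ in each variable. Let $f_1,\dots,f_r$ be its distinct
irreducible factors in $\kbar[x,a]$ that involve $x$. Say $f_i$ has
degree $n_i$ in $x$ and $m_i$ in $a$, so that $\sum n_i\leq n$ and
$\sum m_i\leq n$. Write $f_i=h_i(x^{\nu_i},a)$, where $h_i$ is separable
over $\kbar(a)$ and $\nu_i$ is a power of $p$ (or $\nu_i=1$ if $p=0$).

Suppose $a_0$ is not an eigenvalue of $Y$. Then no $f_i$ drops degree in
$x$ at $a_0$. If moreover $a_0$ is not a zero of the discriminant of any
$h_i$, nor of the resultant of any two distinct $f_i$, then
$d(\chi_{a_0})=\sum n_i/\nu_i=d(\chi_a)$. These discriminants and
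resultants are nonzero polynomials in $a$, and the sum of their degrees
is at most
\[
\sum_i(2n_i-2)m_i+\sum_{i\neq j}n_im_j
\leq\Big(2\sum_in_i-2\Big)\sum_im_i\leq 2n^2-2n .
\]
The eigenvalues of $Y$ exclude at most $n$ further values.
\end{proof}

Now suppose that $z$ is simple and $\chi_z$ is not separable. By Lemma
\ref{lem:separable}(1), Proposition \ref{prop:generic} applies to $z$ or
to $z^\vee$. By Lemma \ref{lem:specialize}, there is then $a_0\in k$ for
which $X+(a_0-Y)\inv$, respectively $X+(a_0+Y)\inv$, is defined and has
more distinct eigenvalues than $X$. This matrix has the form $X+q(Y)$
with $q$ defined over $k$. The resulting quadruple is simple and has the
same $Y$, so we may repeat the step until the eigenvalues are distinct.
\hfill\qedsymbol

\section{Transitivity Theorem}\label{sec:trans}

By Theorem \ref{thm:shiota} and Lemma \ref{lem:separable}(2), it remains
to compare the orbits attached to different separable polynomials. We do
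this using two explicit families of quadruples.

\subsection{The Quadruple of a Polynomial}

Let $G\in k[x]$ be monic of degree $m\geq1$. Let $V_G$ be the space of
polynomials of degree less than $m$, and let $w_G(g)$ be the coefficient
of $x^{m-1}$ in $g$. Define
\[
X_Gg=xg-w_G(g)\,G,\qquad z_G=(X_G,\ \del,\ G',\ w_G).
\]
Since $w_G\del=0$ on $V_G$, we have $X_G\del g=xg'$, while
$\del X_Gg=g+xg'-w_G(g)G'$. So $z_G$ is a quadruple. The operator $X_G$
is multiplication by $x$ modulo $G$, so its characteristic polynomial is
$G$. For an indeterminate $\xi$, the polynomial $(\xi-X_G)g$ takes the
value $w_G(g)G(\xi)$ at $x=\xi$. Hence
\begin{equation}\label{eq:eval}
w_G(\xi-X_G)\inv g=g(\xi)/G(\xi)\qquad\text{for }g\in V_G .
\end{equation}

For $s\in k$ put $T_s=1+s\del$. The operators $T_s$ commute with each
other and are invertible on $k[x]$. They preserve degrees and leading
coefficients.

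\begin{lemma}\label{lem:oneblock}
The operator $T_s$ is an isomorphism from the quadruple
$(X_G-sT_s\inv,\ \del,\ G',\ w_G)$ to $z_{T_sG}$. In particular
$z_G\sim z_{T_sG}$.
\end{lemma}

\begin{proof}
The operator $T_s$ commutes with $\del$, preserves $w_G$, and sends $G'$
to $(T_sG)'$. Moreover
\[
T_sX_Gg=xT_sg+sg-w_G(g)\,T_sG=X_{T_sG}T_sg+sg .
\]
This proves the first claim. The second follows because $\del$ is
nilpotent on $V_G$, so that $T_s\inv$ is a polynomial in $\del$.
\end{proof}

\begin{remark}\label{rem:fail}
Simplicity is necessary in Theorem \ref{thm:shiota}, by Lemma
\ref{lem:separable}(1), and it is not automatic when $n\geq p>0$. Indeed,
let $G=x^n$. The span of the monomials $x^i$ with $p\leq i<n$ is a proper
$R$-submodule of $V_G$ containing $G'$. So $z_G$ is not stable, while it
is costable by \eqref{eq:eval}. Its dual is a stable quadruple whose
particles cannot be separated by any element of $\Gamma$.
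\end{remark}

\subsection{A Product Formula}

Let $G$ and $H$ be monic of positive degree. Fix $t\in k^\times$ and put
$c=-1/t$. We will glue $z_G$ to a translate of the dual of $z_H$. Set
\begin{align*}
(X_1,Y_1,v_1,w_1)&=(X_G,\ \del,\ G',\ w_G)&&\text{on }V_G,\\
(X_2,Y_2,v_2,w_2)&=(X_H^T,\ c-\del^T,\ w_H,\ H')&&\text{on }V_H^* .
\end{align*}
On $V_G\oplus V_H^*$ put
\[
X=\begin{pmatrix}X_1&X_{12}\\X_{21}&X_2\end{pmatrix},\qquad
Y=\begin{pmatrix}Y_1&0\\0&Y_2\end{pmatrix},\qquad
v=\begin{pmatrix}v_1\\v_2\end{pmatrix},\qquad
w=\begin{pmatrix}w_1&w_2\end{pmatrix}.
\]
Equation \eqref{eq:cm} holds if and only if
\begin{equation}\label{eq:sylvester}
X_{12}Y_2-Y_1X_{12}=v_1w_2,\qquad X_{21}Y_1-Y_2X_{21}=v_2w_1 .
\end{equation}
The spectra of $Y_1$ and $Y_2$ are $\{0\}$ and $\{c\}$, so these
equations have a unique solution. We denote the resulting quadruple by
$z_{G,H}$.

\begin{prop}\label{prop:product}\mbox{}
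\begin{enumerate}
\item The polynomial $\chi=\chi_{z_{G,H}}$ satisfies
$T_t\chi=T_tG\cdot T_tH$.
\item For every $s\in k$ we have $z_{G,H}\sim z_{T_sG,H}$.
\end{enumerate}
\end{prop}

The identity in (1) has the form of the fermionic relation between
$Q$-functions in the supersymmetric Bethe ansatz; compare \cite{KSZ}.

\begin{proof}
(1) Since $w_1Y_1=0$ and $Y_2v_2=cv_2$, the second equation in
\eqref{eq:sylvester} is solved by $X_{21}=-c\inv v_2w_1$. View
$X_{12}\in V_G\otimes V_H$ as a polynomial $S(x_1,x_2)$. The first
equation becomes $(c-\del_1-\del_2)S=G'(x_1)H'(x_2)$. So the polynomial
$S_0(x)=S(x,x)$ satisfies
\[
(c-\del)S_0=G'H' .
\]
As $X_{21}$ has rank one, the formula for a block determinant gives
\[
\chi(\xi)=G(\xi)H(\xi)
\Big(1+c\inv\,w_1(\xi-X_1)\inv X_{12}(\xi-X_2)\inv v_2\Big).
\]
Applying \eqref{eq:eval} to both $G$ and $H$, we find that
$\chi=GH+c\inv S_0$. Since $T_t=1-c\inv\del$, it follows that
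\[
T_t\chi=GH-c\inv(GH)'+c^{-2}G'H'=(G-c\inv G')(H-c\inv H').
\]

(2) By the Chinese remainder theorem there is a polynomial $q$ over $k$
with $q(Y_1)=-sT_s\inv$ and $q(Y_2)=0$. Apply $\Phi_q^*$ to $z_{G,H}$,
and then transport the result by $T_s\oplus1$. By Lemma
\ref{lem:oneblock}, we obtain a quadruple with the same $Y$, $v$, $w$ and
the same diagonal blocks of $X$ as $z_{T_sG,H}$. The off-diagonal blocks
agree by the uniqueness in \eqref{eq:sylvester}.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $G$ and $H$ be monic and let $s\in k$. Suppose that $F=GH$ and
$\wt F=(G+sG')H$ are separable of degree $n\geq1$, and that
$|k|\geq2n^2$. Then $z_F\sim z_{\wt F}$.
\end{corollary}

\begin{proof}
If $G=1$ there is nothing to prove, and if $H=1$ this is Lemma
\ref{lem:oneblock}. So assume that both have positive degree.

The coefficient of $x^{n-j}$ in $T_t\inv F=\sum_i(-t\del)^iF$ has degree
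at most $j$ in $t$. The discriminant of $T_t\inv F$ is therefore a
polynomial in $t$ of degree at most $n(n-1)$, and it is nonzero at $t=0$.
The same holds for $\wt F$. Since $2n(n-1)+1<|k|$, we can choose
$t\in k^\times$ such that $T_t\inv F$ and $T_t\inv\wt F$ are both
separable.

Put $G_0=T_t\inv G$ and $H_0=T_t\inv H$. By Proposition
\ref{prop:product}(1), the characteristic polynomials attached to
$z_{G_0,H_0}$ and $z_{T_sG_0,H_0}$ are $T_t\inv F$ and $T_t\inv\wt F$.
Hence
\[
z_F\sim z_{T_t\inv F}\sim z_{G_0,H_0}\sim z_{T_sG_0,H_0}
\sim z_{T_t\inv\wt F}\sim z_{\wt F}.
\]
The first and last steps use Lemma \ref{lem:oneblock}, the second and
fourth use Lemma \ref{lem:separable}(2), and the middle step is
Proposition \ref{prop:product}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:trans}(1)}

We may assume $n\geq1$. By Theorem \ref{thm:shiota} and Lemma
\ref{lem:separable}(2), every orbit in $\cC_n(k)$ contains $z_F$ for some
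separable $F$. Given an orbit, choose such an $F$ with as many roots in
$k$ as possible. We claim that $F$ splits over $k$.

If not, write $F=GH$, where $H$ splits and $G$ is monic of positive
degree with no root in $k$. Note that $G'\neq0$, since $G$ is separable.
The discriminant of $(G+sG')H$ is a polynomial in $s$ of degree at most
$2n-2$, and it is nonzero at $s=0$. Call $s$ bad if this discriminant
vanishes. The number of $a\in k$ that are roots of $G'$, or of $G+sG'$
for some bad $s$, is at most
\[
(n-1)+n(2n-2)<2n^2 .
\]
Choose any other $a\in k$ and put $s=-G(a)/G'(a)$. Then $a$ is a root of
$G+sG'$, so $s$ is not bad. Thus $\wt F=(G+sG')H$ is separable and has
more roots in $k$ than $F$. By Corollary \ref{cor:factor},
$z_{\wt F}\sim z_F$. This contradicts the choice of $F$ and proves the
claim.

Finally, take $G=x-a$ in Corollary \ref{cor:factor}. It shows that one
root of a split separable polynomial may be replaced by any element of
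$k$ that is not already a root, without changing the orbit. Any two
$n$-element subsets of $k$ are connected by such replacements. Hence
there is only one orbit. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:trans}(2)}

Let $k$ be infinite. We may discard the quadruple of size zero, which is
fixed by $\Gamma$. Call a tuple $(z_1,\dots,z_r)$ of quadruples {\em
separated} if the spectra of the $X_i$ are pairwise disjoint and the
spectra of the $Y_i$ are pairwise disjoint. As in \cite{BEE,Ku}, the
point of this condition is the Chinese remainder theorem: when the
spectra of the $X_i$ are disjoint, a single $\Psi_q$ can act on each
$z_i$ as an arbitrarily prescribed $\Psi_{q_i}$. The same holds for the
$Y_i$ and $\Phi_q$.

\begin{lemma}\label{lem:separated}
The $\Gamma$-orbit of a tuple of pairwise nonisomorphic simple
quadruples of positive size contains a separated tuple.
\end{lemma}

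\begin{proof}
First consider two such quadruples $z_1,z_2$, of sizes $n_1\geq n_2$. We
show that some element of $\Gamma$ makes the spectra of $X_1$ and $X_2$
disjoint. By part (1) of the theorem we may assume $z_1=z_G$ with $G$
separable. Let $\chi_{1,a}$ and $\chi_{2,a}$ be the characteristic
polynomials of the generic Miwa shifts of $z_1$ and $z_2$. Lemma
\ref{lem:oneblock}, applied over $k(a)$ with $s=-1/a$, gives
$\chi_{1,a}=G-a\inv G'$. This is irreducible in $k(a)[x]$, because
$aG-G'$ is linear in $a$ with coprime coefficients.

Suppose $\chi_{1,a}$ divides $\chi_{2,a}$. Then the two are equal, since
$n_1\geq n_2$. Setting $a=\infty$ gives $\chi_{z_1}=\chi_{z_2}$, and then
\eqref{eq:baker} and Lemma \ref{lem:moments} give $z_1\cong z_2$, which
is false. So the two polynomials are coprime, and they remain coprime at
a general value $a_0\in k$. A single polynomial $q$ satisfies
$q(Y_i)=(a_0-Y_i)\inv$ for $i=1,2$, and $\Phi_q$ has the required
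property.

For a general tuple, choose a sequence of flows with this property for
each pair of indices. Concatenate all these sequences, and multiply the
polynomial defining the $\nu$th flow by a parameter $t_\nu$. For each
pair, the resultant of the two resulting characteristic polynomials is a
polynomial in the $t_\nu$. It is nonzero, as one sees by setting
$t_\nu=1$ on the sequence chosen for that pair and $t_\nu=0$ elsewhere.
Since $k$ is infinite, some choice of the $t_\nu$ in $k$ makes the
spectra of all the $X_i$ pairwise disjoint. We may then add arbitrary
constants to the $Y_i$, and so make their spectra disjoint as well.
\end{proof}

By a {\em translate} of a tuple we mean the result of replacing each
$(X_i,Y_i)$ by $(X_i+\alpha_i,Y_i+\beta_i)$ with $\alpha_i,\beta_i\in k$.
Every tuple has a separated translate. Any two separated translates lie
in one $\Gamma$-orbit: first shift the $Y_i$ by a single $\Psi_q$, and
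then shift the $X_i$ by a single $\Phi_q$. Denote this orbit by
$[z_1,\dots,z_r]$.

We claim that $[z_1,\dots,z_r]$ does not change when a flow $\Psi_q^*$ is
applied to one entry $z_i$. Start from a separated translate. For
$\gamma\in k$, choose a polynomial $Q$ with
\[
Q(X_i+\alpha_i)=q(X_i)+\gamma,\qquad
Q(X_j+\alpha_j)=0\quad\text{for }j\neq i .
\]
Applying $\Psi_Q^*$ gives a translate of the new tuple, and this
translate is separated for all but finitely many $\gamma$. This proves
the claim, and the same argument applies to $\Phi_q^*$.

By part (1) of the theorem, it follows that for simple $z_i$ the orbit
$[z_1,\dots,z_r]$ depends only on the sizes of the $z_i$. So all
separated tuples of simple quadruples with given sizes lie in one orbit.
Together with Lemma \ref{lem:separated}, this completes the proof.
\hfill\qedsymbol

\section{Appendix: Projective Modules of Higher Rank}\label{sec:appendix}

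We supply the fact about modules of higher rank that was used in Theorem
\ref{thm:morita}(3). In characteristic zero it is a theorem of Webber
\cite{We}. In characteristic $p$ it follows from Theorem
\ref{thm:trans} and the general position argument of Serre's splitting
theorem.

\begin{prop}\label{prop:free}
If $k$ is infinite, every finitely generated projective $A$-module $P$
of rank $r\geq2$ is free.
\end{prop}

\begin{proof}
By \cite{We} we may assume $p>0$. Choose generators $f_1,\dots,f_m$ of
the $Z$-module $\Hom_A(P,A)$. At a point $\xi\in\kbar^{\,2}$ of
$\on{Spec}Z$, the fiber of $A$ is $\on{Mat}_p(\kbar)$. If $E$ is its
simple module, the fibers of the modules $A$ and $P$ are $E^p$ and
$E^{rp}$. Since $P$ is projective, the maps $f_i(\xi)$ span
$\Hom(E^{rp},E^p)$, which is the space of $p\times rp$ matrices. The
matrices of rank less than $p$ form a closed subset of codimension
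$(r-1)p+1\geq3$.

Hence the pairs $(\xi,t)\in\kbar^{\,2}\times\kbar^{\,m}$ for which
$\sum t_if_i(\xi)$ is not surjective form a closed set of dimension at
most $m-1$. Its projection to $\kbar^{\,m}$ is not dense, so it misses
some $t\in k^m$. For this $t$ the map $\sum t_if_i:P\to A$ is
surjective, by Nakayama's lemma, and $A$ splits off from $P$.

By induction, $P\cong P_1\oplus A^{r-1}$ with $P_1$ of rank one. Theorems
\ref{thm:ideals} and \ref{thm:trans} give $P_1\cong\sigma^*M_F$ for some
$\sigma\in\Gamma$ and some separable $F$. By Lemma \ref{lem:MF},
$P_1\oplus A\cong\sigma^*(M_F\oplus A)\cong A^2$. Therefore $P\cong A^r$.
\end{proof}

\begin{thebibliography}{BW2}

\bibitem[BN]{BN} D. Ben-Zvi and T. Nevins, {\em $\mathcal D$-bundles and
integrable hierarchies}, J. Eur. Math. Soc. {\bf 13} (2011), 1505--1567.

\bibitem[BC]{BC} Yu. Berest and O. Chalykh, {\em $A_\infty$-modules and
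Calogero-Moser spaces}, J. Reine Angew. Math. {\bf 607} (2007), 69--112.

\bibitem[BEE]{BEE} Yu. Berest, A. Eshmatov and F. Eshmatov, {\em
Multitransitivity of Calogero-Moser spaces}, Transform. Groups {\bf 21}
(2016), 35--50.

\bibitem[BG]{BG} Yu. Berest and I. Goldberg, {\em Strongly holonomic
functions on curves}, arXiv:2611.29063.

\bibitem[BW1]{BW1} Yu. Berest and G. Wilson, {\em Automorphisms and
ideals of the Weyl algebra}, Math. Ann. {\bf 318} (2000), 127--147.

\bibitem[BW2]{BW2} Yu. Berest and G. Wilson, {\em Ideal classes of the
Weyl algebra and noncommutative projective geometry} (with an appendix by
M. Van den Bergh), Int. Math. Res. Not. (2002), no.~26, 1347--1396.

\bibitem[BFG]{BFG} R. Bezrukavnikov, M. Finkelberg and V. Ginzburg, {\em
Cherednik algebras and Hilbert schemes in characteristic $p$} (with an
appendix by P. Etingof), Represent. Theory {\bf 10} (2006), 254--298.

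\bibitem[CH]{CH} R. Cannings and M. Holland, {\em Right ideals of rings
of differential operators}, J. Algebra {\bf 167} (1994), 116--141.

\bibitem[Di]{Di} J. Dixmier, {\em Sur les alg\`ebres de Weyl}, Bull. Soc.
Math. France {\bf 96} (1968), 209--242.

\bibitem[KSZ]{KSZ} V. Kazakov, A. Sorin and A. Zabrodin, {\em
Supersymmetric Bethe ansatz and Baxter equations from discrete Hirota
dynamics}, Nuclear Phys. B {\bf 790} (2008), 345--413.

\bibitem[Ko]{Ko} K. M. Kouakou, {\em Isomorphismes entre alg\`ebres
d'op\'erateurs diff\'erentiels sur les courbes alg\'ebriques affines},
thesis, Universit\'e Claude Bernard Lyon 1, 1994.

\bibitem[Ku]{Ku} K. Kuyumzhiyan, {\em Infinite transitivity for
Calogero-Moser spaces}, Proc. Amer. Math. Soc. {\bf 148} (2020),
3723--3731.

\bibitem[LB]{LB} L. Le Bruyn, {\em Moduli spaces for right ideals of the
Weyl algebra}, J. Algebra {\bf 172} (1995), 32--48.

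\bibitem[ML]{ML} L. Makar-Limanov, {\em On automorphisms of Weyl
algebra}, Bull. Soc. Math. France {\bf 112} (1984), 359--363.

\bibitem[Mi]{Mi} T. Miwa, {\em On Hirota's difference equations}, Proc.
Japan Acad. Ser. A Math. Sci. {\bf 58} (1982), 9--12.

\bibitem[NS]{NS} T. Nevins and J. T. Stafford, {\em Sklyanin algebras and
Hilbert schemes of points}, Adv. Math. {\bf 210} (2007), 405--478.

\bibitem[Ra]{Ra} E. Rains, {\em The (noncommutative) geometry of
difference equations}, arXiv:2504.16187.

\bibitem[Re]{Re} P. Revoy, {\em Alg\`ebres de Weyl en caract\'eristique
$p$}, C. R. Acad. Sci. Paris S\'er. A {\bf 276} (1973), 225--228.

\bibitem[St]{St} J. T. Stafford, {\em Endomorphisms of right ideals of
the Weyl algebra}, Trans. Amer. Math. Soc. {\bf 299} (1987), 623--639.

\bibitem[We]{We} D. B. Webber, {\em Ideals and modules of simple
Noetherian hereditary rings}, J. Algebra {\bf 16} (1970), 239--242.

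\bibitem[Wi]{Wi} G. Wilson, {\em Collisions of Calogero-Moser particles
and an adelic Grassmannian} (with an appendix by I. G. Macdonald), Invent.
Math. {\bf 133} (1998), 1--41.

\end{thebibliography}

\end{document}
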